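\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\inter}{int}

\title[A Cantor set with no Riesz basis]{A Cantor set with no Riesz basis of exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Kozma, Nitzan and Olevski\u\i{} that some bounded subset of $\R$ of positive measure has no Riesz basis of exponentials. The example is a Cantor set defined by forbidding one digit in each place. A second, independent argument gives short proofs of the same conclusion for their original set and for the disk.
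\end{abstract}

\maketitle

\section{Introduction}

Every square integrable function on an interval has a unique Fourier expansion, and its norm can be read off from the coefficients. On a general bounded set $S\subset\R^d$ of positive measure there may be no orthogonal basis of exponentials. One may still hope for unique expansions whose coefficients determine the norm up to a constant factor.

\begin{defn*}
A system $\{u_\lambda\}$ in a Hilbert space is a \emph{Riesz basis} if its linear span is dense and there is a $K\ge1$ such that all finite sums satisfy
\begin{equation}\label{eq:riesz}
\frac1K\|c\|^2\le\Big\|\sum c_\lambda u_\lambda\Big\|^2\le K\|c\|^2,
\qquad\text{where }\|c\|^2=\sum|c_\lambda|^2 .
\end{equation}
We say that $S$ \emph{has a Riesz basis of exponentials} if $E(\Lambda)=\{e^{2\pi i\lambda\cdot x}:\lambda\in\Lambda\}$ is a Riesz basis of $L^2(S)$ for some $\Lambda\subset\R^d$.
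\end{defn*}

Finite unions of intervals have such bases \cite{KN}, and so do bounded sets that multi-tile by a lattice \cite{GL,K}. The first set known to have none was constructed by Kozma, Nitzan and Olevski\u\i{} \cite{KNO}. It is a union of intervals accumulating at one point. Their proof moves $\Lambda$ into a lattice by the Paley--Wiener perturbation theorem, smooths the expansions of a very large family of indicators, and uses a combinatorial lemma to select one which is small near the endpoints of the long intervals.

More recently, Wan \cite{W} and Ortega-Cerd\`a \cite{OC} proved that disks and triangles have no Riesz basis of exponentials; see \cite{CZ} for general convex bodies. Wan's proof rests on covering estimates for orbits of inverse Gram operators. Ortega-Cerd\`a's uses an invariant measure on the weak limits of translates of $\Lambda$ and the associated spectral projections. Lee \cite{L} adapted the latter method to the line and showed that any sequence of intervals, separated by gaps and decreasing to a point, is an example.

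In this note we prove the theorem of \cite{KNO} using only Fubini's theorem and addition without carries (Theorem \ref{thm:main}). The strategy is the translation technique, which goes back to Olevski\u\i{} and is used throughout \cite{KNO}: expand an indicator function on $S$, and translate the series to force it to have too much mass outside $S$. Our contribution is the choice of $S$. It has arbitrarily many translates which all miss a common piece of $S$, and whose parts outside $S$ are \emph{pairwise disjoint}. There are then no error terms, and no need for perturbation, smoothing or selection. The set is a Cantor set of positive measure. For \emph{orthogonal} bases, Cantor sets of positive measure were studied by a different method in \cite{KLM}.

Since the example in \cite{KNO} has the additional feature of being a union of intervals, we also give a short proof of Lee's theorem, which covers that example (Theorem \ref{thm:intervals}). The same argument handles the disk (Theorem \ref{thm:disk}). Neither result is used in the proof of Theorem \ref{thm:main}.

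\section{Preliminaries}

We need two standard inequalities, and include their proofs. Write $|A|$ for the Lebesgue measure of $A$, and $\|F\|_A^2=\int_A|F|^2$. Let $S\subset\R^d$ be bounded and of positive measure, and let $E(\Lambda)$ be a Riesz basis of $L^2(S)$ with constant $K$.

Translating a finite sum $F(x)=\sum_{\lambda\in\Lambda}c_\lambda e^{2\pi i\lambda\cdot x}$ does not change the moduli of its coefficients. So \eqref{eq:riesz} gives
\begin{equation}\label{eq:translate}
\frac1K\|c\|^2\le\|F\|_{S+t}^2\le K\|c\|^2\qquad\text{for all }t\in\R^d .
\end{equation}
Given a ball $Q$, integrate the right inequality over all $t$ in a ball $B\supset Q-S$. Each $x\in Q$ belongs to $S+t$ for a set of $t\in B$ of measure $|S|$, so by Fubini's theorem
\begin{equation}\label{eq:bessel}
\|F\|_Q^2\le C\|c\|^2,\qquad C=K|B|/|S| .
\end{equation}

By \eqref{eq:bessel}, the series converges in $L^2$ on every ball whenever $c\in\ell^2(\Lambda)$, and its sum still satisfies \eqref{eq:translate} and \eqref{eq:bessel}. We call such a sum a \emph{$\Lambda$-series}. Since $E(\Lambda)$ is a Riesz basis, every $f\in L^2(S)$ agrees almost everywhere on $S$ with a $\Lambda$-series. By translation, the same is true with $S+t$ in place of $S$.

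\section{Proofs}

We begin with the main result.

\begin{thm}[Kozma, Nitzan and Olevski\u\i]\label{thm:main}
There is a bounded set $S\subset\R$ of positive measure such that $E(\Lambda)$ is not a Riesz basis of $L^2(S)$ for any $\Lambda\subset\R$.
\end{thm}

\begin{proof}
Let $t_0=1$ and $t_k=t_{k-1}/3^k$. Every $x\in[0,1)$ has the mixed radix expansion
\[
x=\sum_{k\ge1}d_kt_k,\qquad d_k=\lfloor x/t_k\rfloor\bmod 3^k\in\{0,1,\dots,3^k-1\}.
\]
Call the digit $d_k$ \emph{maximal} if it equals $3^k-1$, and define
\begin{align*}
S&=\{x\in[0,1):\text{no digit of $x$ is maximal}\},\\
G_k&=\{x\in[0,1):\text{$d_k$ is the only maximal digit of $x$}\}.
\end{align*}
The sets $G_k$ are pairwise disjoint. Adding $t_k$ to a point of $S$ raises its $k$th digit by one and, as there is no carry, changes no other digit. Hence
\begin{equation}\label{eq:carry}
S+t_k\subset S\cup G_k\qquad(k\ge1).
\end{equation}
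On the interval $I_n=[0,t_n)$ the first $n$ digits are zero, and for $k>n$ the $k$th digit is maximal on a proportion $3^{-k}$ of $I_n$. Since $\sum_{k\ge1}3^{-k}=\frac12$, we have $|S\cap I_n|\ge t_n/2>0$ for every $n$. In particular $|S|>0$.

Suppose that $E(\Lambda)$ is a Riesz basis of $L^2(S)$. Fix $n$, and let $F$ be the $\Lambda$-series which equals $\one_{I_n}$ on $S$. Its coefficient sequence $c$ is not zero, because $|S\cap I_n|>0$. For $1\le k\le n$ the set $S+t_k$ lies to the right of $I_n$, so $F$ vanishes on $(S+t_k)\cap S$. By \eqref{eq:carry}, the rest of $S+t_k$ lies in $G_k$. Therefore
\[
\frac nK\|c\|^2
\overset{\eqref{eq:translate}}{\le}\sum_{k=1}^n\|F\|_{S+t_k}^2
\le\sum_{k=1}^n\|F\|_{G_k}^2
\le\|F\|_{[0,1]}^2
\overset{\eqref{eq:bessel}}{\le}C\|c\|^2 .
\]
As $K$ and $C$ do not depend on $n$, this is impossible for large $n$.
\end{proof}

The remainder of the note concerns other examples. Up to a reflection, a translation and a null set, the set constructed in \cite{KNO} has the following form.

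\begin{thm}[Lee]\label{thm:intervals}
Let $u_0>u_1>u_2>\cdots$ tend to $0$. Then the set $S=\bigcup_{j\ge0}[u_{2j+1},u_{2j}]$ has no Riesz basis of exponentials.
\end{thm}

We deduce this from the claim below. Its hypothesis is a version of the nesting of two limits of translates which is the obstruction in \cite{OC} and \cite{L}. Its proof starts as in \cite{W}, by expanding one small bump on many translates of $S$ that contain it and measuring the expansions on translates that miss it. The new step is to show that these expansions are almost orthogonal there, and to add them up. By an exterior point of $S$ we mean a point outside its closure.

\begin{claim*}
Let $S\subset\R^d$ be bounded and measurable. Let $(a_j)$ be a sequence of interior points of $S$, and $(b_j)$ a bounded sequence of exterior points. Suppose that every $x\in\R^d$ satisfies at least one of the following:
\begin{enumerate}
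\item[(a)] $x+a_j$ is an interior point of $S$ for all large $j$;
\item[(b)] $x+b_j$ is an exterior point of $S$ for all large $j$.
\end{enumerate}
Then $S$ has no Riesz basis of exponentials.
\end{claim*}

\begin{proof}
Put $A_j=S-a_j$ and $B_k=S-b_k$, and let $Q$ be a closed ball containing all these sets. The origin is interior to every $A_j$ and exterior to every $B_k$. By hypothesis, the indicators of the compact sets
\[
D_{jk}=\overline{B_k}\setminus\inter A_j
\]
tend to zero at every point as $\min(j,k)\to\infty$.

Suppose that $E(\Lambda)$ is a Riesz basis of $L^2(S)$. Let $f_n$ be the indicator of the ball $\{|x|\le1/n\}$, normalised in $L^2(\R^d)$, and let $F_{j,n}$ be the $\Lambda$-series which equals $f_n$ on $A_j$. By \eqref{eq:translate}, its coefficients satisfy $\|c\|^2\le K$, and $\|F_{j,n}\|_{B_k}\le K$. By \eqref{eq:bessel}, the measures $|F_{j,n}|^2\,dx$ on $Q$ have uniformly bounded mass. Using a diagonal argument, we restrict $n$ to a subsequence along which, for every $j$, they converge weak-$*$ to a finite measure $\nu_j$.

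For fixed $k$ and large $n$, the function $f_n$ vanishes on $B_k$, and so $F_{j,n}$ vanishes on $B_k\setminus D_{jk}\subset B_k\cap A_j$. The Cauchy--Schwarz inequality and the fact that $D_{jk}$ is closed now give
\begin{equation}\label{eq:orth}
\limsup_{n}\Big|\int_{B_k}F_{i,n}\overline{F_{j,n}}\Big|
\le K\limsup_n\|F_{i,n}\|_{D_{jk}}
\le K\,\nu_i(D_{jk})^{1/2}.
\end{equation}

Fix an integer $m>2K^4$. For each $i$, dominated convergence shows that $\nu_i(D_{jk})\to0$ as $\min(j,k)\to\infty$. We can therefore choose $i_1<\dots<i_m$, one after another, so that
\[
\nu_{i_r}(D_{jk})\le m^{-2}\qquad\text{whenever }r<m\text{ and }j,k\ge i_{r+1}.
\]
Take $k=i_m$ and $H_n=F_{i_1,n}+\dots+F_{i_m,n}$. Expand the square, and apply \eqref{eq:orth} to each cross term with the smaller index as $i$. This gives
\[
\limsup_n\|H_n\|_{B_k}^2\le mK^2+m(m-1)\frac Km\le2mK^2 .
\]
For large $n$, however, the support of $f_n$ lies in all of $A_{i_1},\dots,A_{i_m}$, and on this support $H_n=mf_n$. So by \eqref{eq:translate},
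\[
\|H_n\|_{B_k}^2\ge K^{-2}\|H_n\|_{A_{i_1}}^2\ge K^{-2}m^2 .
\]
Thus $m\le2K^4$, contrary to the choice of $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intervals}]
Let $a_j$ be the midpoint of $[u_{2j+1},u_{2j}]$, and $b_j$ the midpoint of the gap $(u_{2j+2},u_{2j+1})$. Both sequences decrease to $0$. The point $x=0$ satisfies (a). If $x\ne0$, then some interval $(x,x+\delta)$ misses $\partial S=\{0,u_0,u_1,\dots\}$, so it consists entirely of interior points or entirely of exterior points. In the first case $x$ satisfies (a), and in the second it satisfies (b). The claim applies.
\end{proof}

We end with the disk, for which \cite{KNO} gave a lower bound on $K$ and \cite{OC,W} proved the following.

\begin{thm}[Ortega-Cerd\`a; Wan]\label{thm:disk}
The unit disk in $\R^2$ has no Riesz basis of exponentials.
\end{thm}

\begin{proof}
For $j\ge2$, the point $a_j=(1-j^{-2},j^{-1})$ is interior to the disk and $b_j=(1,j^{-1})$ is exterior. Given $x\in\R^2$, write $y=(y_1,y_2)=x+(1,0)$. Then
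\[
|x+a_j|^2=|y|^2+\frac{2y_2}{j}+O(j^{-2}),\qquad
|x+b_j|^2=|y|^2+\frac{2y_2}{j}+j^{-2}.
\]
If $|y|<1$, or if $|y|=1$ and $y_2<0$, then $x$ satisfies (a). In all other cases it satisfies (b). The claim applies.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CZ} M.-L. Chen and J. Zheng, \emph{Exponential Riesz bases on convex bodies and cylinders}. Preprint (2026), arXiv:2612.33279.

\bibitem{GL} S. Grepstad and N. Lev, \emph{Multi-tiling and Riesz bases}. Adv. Math. 252 (2014), 1--6.

\bibitem{K} M. N. Kolountzakis, \emph{Multiple lattice tiles and Riesz bases of exponentials}. Proc. Amer. Math. Soc. 143 (2015), 741--747.

\bibitem{KLM} M. N. Kolountzakis, N. Lev and M. Matolcsi, \emph{Spectral sets and weak tiling}. Sampl. Theory Signal Process. Data Anal. 21 (2023).

\bibitem{KN} G. Kozma and S. Nitzan, \emph{Combining Riesz bases}. Invent. Math. 199 (2015), 267--285.

\bibitem{KNO} G. Kozma, S. Nitzan and A. Olevski\u\i, \emph{A set with no Riesz basis of exponentials}. Rev. Mat. Iberoam. 39 (2023), 2007--2016, arXiv:2110.02090.

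\bibitem{L} D. G. Lee, \emph{Countable unions of intervals without Riesz spectra}. Preprint (2026), arXiv:2610.40400.

\bibitem{OC} J. Ortega-Cerd\`a, \emph{There are no Riesz bases of exponentials in balls and triangles}. Preprint (2026), arXiv:2609.18426.

\bibitem{W} Z. Wan, \emph{Sets with no Riesz bases of exponentials}. Preprint (2026), arXiv:2609.16674.

\end{thebibliography}

\end{document}
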